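\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Frictionless Expansion of an Optical Lattice to Any Final Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The known exact shortcut for an accordion lattice lowers the depth by the square of the expansion factor and needs an expulsive trap. We remove both restrictions without adding a term to the Hamiltonian. In any prescribed time, any finite number of low Bloch bands can be transferred exactly, for all quasimomenta and with one common phase, to a lattice of arbitrary spacing and depth. The protocol contains exponentially weak pulses of arbitrarily short period. We prove that arbitrarily short periods are unavoidable unless the final depth obeys the old scaling law. Smooth controls with wave numbers below $\kappa$ leave an error that is exponentially small in $\kappa$.
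\end{abstract}
\maketitle

\section{Introduction}

Atoms in a slowly deformed optical lattice stay in their Bloch bands. Shortcuts to adiabaticity aim at the same result in a short time \cite{chen,review}. For a lattice of variable spacing (accordion lattice), Yuce found an exact shortcut that works for all Bloch states at once \cite{yuce}. It was later included in the general theory of scale-invariant driving \cite{campo,deffner}. This solution has two restrictions. The auxiliary harmonic potential must be expulsive for part of the time, and an expansion by a factor $c$ must lower the depth from $V_0$ to $V_0/c^2$. The depth in recoil units is therefore frozen. The method cannot turn a shallow lattice into a deep one, and it does not cover the expansion at constant depth performed in \cite{alassam}.

Other methods relax the scaling law but give up either exactness or the full band. Fast loading protocols are designed for a given condensate state \cite{masuda,zhou}. Whitty et al. treated the ground state of one well of an accordion lattice by perturbative corrections to the harmonic shortcut \cite{whitty}. Khani et al. optimized pulses numerically over the Brillouin zone \cite{khani}. A matter-wave lens magnifies the whole wave function \cite{asteria}, but the image is still a scaled copy. In control theory, Beauchard and Pozzoli used the trap frequency to obtain approximate controllability in small time \cite{pozzoli}. Recent results on exact control in small time steer one state on a bounded domain \cite{ners26}. A band is instead a continuum of states driven by a common control. For the analogous continuum of spins, exact controllability with bounded controls fails in finite time, although exact transfer can be achieved in infinite time \cite{bcr}.

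In this paper we show that whole bands can be transferred exactly, in any finite time, to a lattice of any spacing and depth. We use the Hamiltonian of \cite{yuce} with a trap that is never expulsive. The idea is to let the trap carry the matter wave through a sequence of foci. Between two foci the scaled time runs over the entire real axis, so an infinitely long pulse sequence fits into a finite laboratory time. We also give a smooth finite version of the protocol, and we prove that the scaling law of \cite{yuce} is the only exact possibility when the lattice period is bounded below.

Several tools are borrowed. The change of frame is the lens transformation \cite{niederer}. Recovering a potential from its propagator over an infinite time is familiar from inverse scattering \cite{manakov}, and inverse mapping arguments on infinite time intervals were used for single states in \cite{ners12}. Our division into pulses follows the idea of atomic decompositions \cite{fg}. The converse rests on Kohn's analysis of Bloch functions \cite{kohn}.

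\section{Accordion Lattice in a Confining Trap}

We consider noninteracting atoms in one dimension and set $\hbar=m=2k_L=1$, so that the initial spacing is $2\pi$. The Hamiltonian is
\begin{equation}\label{H}
H=\frac{p^2}{2}+V(t)\cos\frac{x}{\Lambda(t)}+\frac{\omega^2(t)}{2}x^2 ,
\end{equation}
and $U$ is its propagator from $0$ to $t_f$. We require
\begin{equation}\label{bc}
(V,\Lambda,\omega)=
\begin{cases}
(V_0,1,0)&\text{near } t=0,\\
(V_f,c,0)&\text{near } t=t_f .
\end{cases}
\end{equation}
In between, $V$ may be negative, which amounts to shifting the lattice by half a period.

Let $h_g=p^2/2+g\cos x$ and $(D_c\psi)(x)=|c|^{-1/2}\psi(x/c)$. The initial Hamiltonian is $h_{g_0}$ and the final one is $c^{-2}D_ch_{g_f}D_c^\dagger$, where
\begin{equation}
g_0=V_0,\qquad g_f=c^2V_f .
\end{equation}
On the plane waves $e^{i(k+m)x}$, $m\in\mathbb Z$, the operator $h_g$ is the real matrix
\begin{equation}\label{fibre}
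h_g(k)_{ml}=\tfrac12(k+m)^2\delta_{ml}+\tfrac12 g\,\delta_{|m-l|,1}.
\end{equation}
For real $k$ and $g>0$ its eigenvalues are simple, because the discrete Wronskian of two square-summable solutions is constant and tends to zero. Its normalized eigenvectors $u_j(k,g)$, $j=1,2,\dots$, can thus be chosen real and continuous in $(k,g)$. Fix a number of bands $J$. Define the band projector $P_g$ and the ideal transfer $\mathcal T$ by
\begin{align}
P_g(k)&=\sum_{j\le J}u_j(k,g)\,u_j(k,g)^T,\\
\mathcal T(k)&=\sum_{j\le J}u_j(k,g_f)\,u_j(k,g_0)^T .
\end{align}
We call the expansion frictionless if
\begin{equation}\label{goal}
UP_{g_0}=e^{i\phi}D_c\,\mathcal T
\end{equation}
for a constant $\phi$. Every superposition of Bloch states in the $J$ bands then becomes the same superposition in the final lattice. We will prove three statements, for arbitrary $V_0,V_f,c,t_f>0$ and $J\ge1$.

\medskip\noindent\textbf{Theorem 1.} {\em There are a smooth $\omega^2(t)\ge0$, a bounded measurable $V(t)$ and a positive measurable $\Lambda(t)$ that satisfy (\ref{bc}) and (\ref{goal}). If several standing waves may be on at once, (\ref{goal}) can also be achieved with a lattice potential that is bounded, infinitely differentiable in $(x,t)$, and periodic in $x$ at each time.}

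\medskip\noindent\textbf{Theorem 2.} {\em With the same trap, there are $C,\gamma>0$ such that, for every sufficiently large $\kappa$, some smooth $V(t)$ and $\Lambda(t)$ satisfy (\ref{bc}), $|V|\le C$, $\Lambda\ge1/\kappa$ and}
\begin{equation}\label{err}
\|UP_{g_0}-e^{i\phi}D_c\mathcal T\|\le Ce^{-\gamma\kappa}.
\end{equation}

\noindent\textbf{Theorem 3.} {\em Let $\omega^2(t)$ be bounded and of any sign, let $V(t)$ be integrable, and let $\inf\Lambda>0$. If $U$ maps the lowest band of the initial lattice onto the lowest band of the final lattice, with any phases, then $V_f=V_0/c^2$.}
\medskip

The norm in (\ref{err}) is the operator norm, so the bound holds uniformly for all states in the bands.

\medskip\noindent{\em Transformation to the frame of the trap.}
Let $M(t)$ be the propagator of (\ref{H}) with $V=0$. Then
\begin{equation}
M^\dagger xM=ax+bp,\qquad M^\dagger pM=\dot ax+\dot bp,
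\end{equation}
where $a$ and $b$ solve $\ddot y+\omega^2y=0$ with $a(0)=\dot b(0)=1$ and $\dot a(0)=b(0)=0$. These relations determine $M$ up to a phase. The full propagator is $MW$, where $W$ is the Dyson series solving
\begin{equation}\label{W}
i\dot W=V(t)\cos\frac{ax+bp}{\Lambda(t)}\;W .
\end{equation}
We call a zero of $a$ a focus, and the interval between consecutive foci a pass. The scaled time $\tau=b/a$ obeys $\dot\tau=a^{-2}$ and increases from $-\infty$ to $+\infty$ during each pass. Suppose that during a pass we apply the potential
\begin{equation}\label{lab}
\frac1{a^2}\sum_{n\ge1}v_n(\tau)\cos\frac{nx}{a}.
\end{equation}
The pass then contributes to $W$ the time-ordered exponential
\begin{equation}\label{S}
S=\mathrm{T}\exp\Big[-i\int_{-\infty}^{\infty}\!d\tau\sum_{n\ge1}v_n(\tau)\cos n(x+\tau p)\Big].
\end{equation}
If at most one $v_n$ is nonzero at each time, (\ref{lab}) has the form required by (\ref{H}), with $V=v_n/a^2$ and $\Lambda=|a|/n$. The protocol of \cite{yuce} has $\Lambda=a$ and $v_1=V_0$, and never reaches a focus.

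To estimate (\ref{S}) we expand operators in the phase-space displacements $E(n,s)=e^{i(nx+sp)}$. For a complex measure $\mu$ on the plane put
\begin{equation}\label{norm}
X=\int E(n,s)\,d\mu,\quad \|X\|_\beta=\int e^{\beta(|n|+|s|)}d|\mu| .
\end{equation}
The operator determines $\mu$, since its coherent-state expectation values are the Fourier transform of $\mu$ times a Gaussian. Displacements multiply by adding their arguments, up to a phase. Hence the operators of finite norm form a Banach algebra, with $\|X\|\le\|X\|_\beta=\|X^\dagger\|_\beta$. Operator integrals are strong integrals; their measures are the integrals of the measures, so the triangle inequality applies to them.

We call $X$ periodic if $\mu$ is supported on integer $n$, and even if $X$ commutes with parity. The $n=0$ part of a periodic $X$ is denoted by $X^d$. It is a function of $p$, given by the diagonal of the matrices $X(k)$.

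\medskip\noindent{\em Properties of the bands.}
Fix a compact interval $I\subset(0,\infty)$ containing $g_0$ and $g_f$. Write $P=P_g$ and $Q=1-P$. In the two lemmas, $C$ denotes constants that depend only on $I$ and $J$.

\medskip\noindent\textbf{Lemma 1.} {\em There is $\beta\in(0,1]$ such that the following hold for all $g,g'\in I$.

(a) $\|P\|_\beta+\|pP\|_\beta\le C$.

(b) There is an even periodic unitary $T(g',g)$ that maps $u_j(k,g)$ to $u_j(k,g')$ for all $k$ and $j\le J$, with $\|T(g',g)-1\|_\beta\le C|g'-g|$.

(c) On functions $f(p)$ of finite norm, the map $\mathcal Gf=(QfQ)^d$ has an inverse of norm at most $C$.}
\medskip

Part (c) is needed because (\ref{S}) contains no $n=0$ term at first order. It lets us cancel such a term with an operator that acts only on the empty bands.

{\em Proof.} The matrices of a periodic operator obey $X_{ml}(k+1)=X_{m+1,l+1}(k)$. Call such a family localized if, for some $\alpha>0$, it is analytic in $|\mathrm{Im}\,k|<\alpha$ and satisfies there
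\begin{equation}
|X_{ml}(k)|\le Ce^{-\alpha(|m|+|l|)}\quad\text{for } |\mathrm{Re}\,k|\le\tfrac12 .
\end{equation}
Then $X=\sum_ne^{inx}X_{n0}(p)$, and $X_{n0}(p)$ and $X_{0n}(p)$ are bounded in the strip by $Ce^{-\alpha(|n|+|\mathrm{Re}\,p|)/2}$. A contour shift bounds their Fourier transforms by $Ce^{-\alpha(|n|+|s|)/2}$. Thus $\|X\|_\beta\le C$ for $\beta\le\alpha/4$.

By analytic perturbation theory \cite{kato}, the $u_j$ with $j\le J$ and their eigenvalues extend to bounded analytic functions on a complex neighborhood of $[-1,1]\times I$. There the eigenvalue equation for (\ref{fibre}) gives, for large $r$,
\begin{equation}\label{rec}
\sup_{|m|\ge r}|(u_j)_m|\le \frac{C}{r^2}\sup_{|m|\ge r-1}|(u_j)_m| .
\end{equation}
So $u_j$ decays faster than any exponential, and by Cauchy's formula so do its derivatives in $g$. Hence $P$ and $pP$ are localized uniformly in $g$, which proves (a).

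For (b) let $\Theta=\sum_{j\le J}(\partial_gu_j)u_j^T$ and $G=\Theta-\Theta^\dagger Q$. These do not depend on the signs of the $u_j$, so they are periodic and even. They are also uniformly localized. Orthonormality gives $G+G^\dagger=P\Theta+\Theta^\dagger P=0$, and $Gu_j=\partial_gu_j$. The propagator of $\partial_gT=GT$ therefore has the stated properties.

For (c) we have $(\mathcal Gf)(k+m)=\sum_l\Gamma_{ml}(k)f(k+l)$, where $\Gamma_{ml}=Q_{ml}^2$. Thus $\Gamma=1+L$, and
\begin{equation}
L_{ml}=P_{ml}^2-2\delta_{ml}P_{mm}
\end{equation}
is localized. We claim that $\Gamma(k)$ is invertible on $\ell^2$ for real $k$. Since $L(k)$ is real and compact, it suffices to exclude a real null vector $y\ne0$. For such a vector put $F=\mathrm{diag}(y)$. Then
\begin{equation}
\mathrm{Tr}\,(QFQ)^2=y^T\Gamma y=0 ,
\end{equation}
so $QFQ=0$. Hence $F=PF+QFP$ has finite rank, and $y$ has finite support. With $e_m$ the basis vectors, the relation $\sum_my_m(Qe_m)(Qe_m)^T=0$ shows that the vectors $Qe_m$ on this support are linearly dependent. The range of $P(k)$ thus contains a nonzero vector of finite support. Each application of $h_g(k)$ keeps this vector in the range and raises its largest occupied index by one. This produces infinitely many independent vectors in a space of dimension $J$, a contradiction.

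By compactness, $\Gamma^{-1}$ is analytic and bounded in a narrower strip, uniformly in $g$. The identity $\Gamma^{-1}=1-L+L\Gamma^{-1}L$ shows that $L'=\Gamma^{-1}-1$ is localized. Therefore
\begin{equation}
(\mathcal G^{-1}f)(p)=f(p)+\sum_lL'_{0l}(p)f(p+l).
\end{equation}
Shifts of $p$ preserve $\|f\|_\beta$, and $\sum_l\|L'_{0l}(p)\|_\beta\le C$ for small $\beta$. This proves (c). $\square$

\medskip\noindent{\em Exact control in one pass.}
Take $0<\delta\le1$. For each harmonic $n\ge1$, divide the $\tau$ axis into the windows
\begin{equation}
w_{nl}=\big[\,l\delta/n^2,\,(l+1)\delta/n^2\big),\qquad l\in\mathbb Z .
\end{equation}
Put $r_{nl}=n+|l|\delta/n$. On $w_{nl}$ this differs from $n(1+|\tau|)$ by at most $1$. In each window choose a pulse shape, that is, a function $\varphi_{nl}\ge0$ of unit integral that vanishes outside $w_{nl}$. We use the controls
\begin{equation}\label{v}
v_n(\tau)=\sum_lA_{nl}\,\varphi_{nl}(\tau).
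\end{equation}

\noindent\textbf{Lemma 2.} {\em There are $\delta,\epsilon\in(0,1]$, depending only on $I$ and $J$, with the following property. Let $g\in I$, let the shapes be arbitrary, and let $Y,Z$ be even periodic unitaries with $\|Y-1\|_\beta,\|Z-1\|_\beta\le\epsilon$. Then there are real pulse areas $A_{nl}$ such that}
\begin{equation}\label{areas}
ZSY\,P=P,\qquad \sum_{n,l}|A_{nl}|e^{\beta r_{nl}}\le C .
\end{equation}

{\em Proof.} Let $\mathcal K$ be the real Banach space of even, periodic, Hermitian $K$ of finite norm with $QKQ=0$. Define
\begin{equation}
\mathcal F(X)=i\big[QXP-PX^\dagger Q+\tfrac12P(X-X^\dagger)P\big].
\end{equation}
This is a bounded real-linear map from even periodic operators to $\mathcal K$. We have $\mathcal F(1)=0$, and for Hermitian $X$
\begin{equation}\label{Lmap}
\mathcal F(-iX)=X-QXQ=XP+PXQ .
\end{equation}
Suppose that $X$ is unitary, $\|X-1\|<2$ and $\mathcal F(X)=0$. Then $QXP=0$, and $PXP$ is a Hermitian isometry on the range of $P$. It cannot have the eigenvalue $-1$, so $XP=P$. It is thus enough to solve $\mathcal F(ZSY)=0$ with $S$ close to $1$.

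Given $K\in\mathcal K$, put
\begin{equation}\label{B}
B=K-Q\,(\mathcal G^{-1}K^d)\,Q .
\end{equation}
Then $B^d=0$, $\mathcal F(-iB)=K$ and $\|B\|_\beta\le C\|K\|_\beta$. The map $\mathcal G$ commutes with parity and with taking adjoints, so $B$ is even and Hermitian. Its measure is therefore real and symmetric:
\begin{equation}
B=2\sum_{n\ge1}\int\cos(nx+sp)\,d\mu_n(s).
\end{equation}
We define the areas, linearly in $K$, by
\begin{equation}\label{A}
A_{nl}=2\mu_n\big(\{s:\ s/n\in w_{nl}\}\big).
\end{equation}
They satisfy $\sum|A_{nl}|e^{\beta r_{nl}}\le C\|K\|_\beta$. The same bound holds for the integral of the $\beta$-norm of the integrand in (\ref{S}). The Dyson series then gives
\begin{equation}
S=1-i\tilde B+S^{(2)},
\end{equation}
where $\tilde B$ is linear in $K$. On a ball $\|K\|_\beta\le\varrho\le1$, the terms of second and higher order, $S^{(2)}$, have Lipschitz constant at most $C\varrho$.

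The operator $\tilde B$ arises from $B$ by replacing each $E(n,s)$ with an average of operators $E(n,s+s')$, where $|s'|\le\delta/|n|$. We have $E(n,s+s')=E(n,s)e^{is'(p+n/2)}$, and Lemma 1(a) gives
\begin{align}
\|(e^{is'(p+n/2)}-1)P\|_\beta&\le e^\beta|s'|\,\|(p+n/2)P\|_\beta\nonumber\\
&\le C\delta .
\end{align}
Consequently
\begin{equation}\label{disc}
\|(B-\tilde B)P\|_\beta\le C\delta\|K\|_\beta .
\end{equation}
The same bound holds for the adjoint $P(B-\tilde B)$.

Now let $\Psi(K)=K-\mathcal F(ZSY)$. Since $K=\mathcal F(-iB)$,
\begin{equation}
\Psi(K)=\mathcal F\big(-i(B-\tilde B)-S^{(2)}-(ZSY-S)\big).
\end{equation}
By (\ref{Lmap}) and (\ref{disc}), the Lipschitz constant of $\Psi$ on the ball is at most $C(\delta+\varrho+\epsilon)$. Also $\|\Psi(0)\|_\beta\le C\epsilon$. None of these constants depends on $\delta$ or on the shapes. Choose $\delta$ and $\varrho$ small, and then $\epsilon$ small compared with $\varrho$. Then $\|ZSY-1\|<2$ and $\Psi$ is a contraction of the ball into itself. Its fixed point solves (\ref{areas}). $\square$

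The proof is constructive: iterating $\Psi$ from $K=0$ gives the areas through (\ref{B}) and (\ref{A}), with geometric convergence.

\medskip\noindent{\em The trap.}
Divide the interval from $g_0$ to $g_f$ into $N\ge2$ equal steps, with $g_N=g_f$, and put $T_i=T(g_i,g_{i-1})$. By Lemma 1(b) we can take $N$ so large that $\|T_i-1\|_\beta\le\epsilon/3$. We need a trap that provides $N$ passes and magnifies by $c$.

We start from the Ermakov construction \cite{chen}. Take a smooth $\rho(t)>0$ with $\rho(0)=1$, $\rho(t_f)=c$ and $\dot\rho(0)=\dot\rho(t_f)=0$. Put $\theta=\Omega\int_0^t\rho^{-2}dt'$, and fix $\Omega$ by $\theta(t_f)=2\pi\nu$ with an integer $\nu\ge N$. Substitution shows that
\begin{equation}\label{trap}
\omega^2=\frac{\Omega^2}{\rho^4}-\frac{\ddot\rho}{\rho}
\end{equation}
gives $a=\rho\cos\theta$ and $b=\rho\sin\theta/\Omega$. For large $\nu$ we have $\omega^2>0$. There are $2\nu$ foci, and
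\begin{equation}\label{mono}
\Phi\equiv\begin{pmatrix}a&b\\ \dot a&\dot b\end{pmatrix}_{t=t_f}
=\begin{pmatrix}c&0\\0&1/c\end{pmatrix}.
\end{equation}

It remains to switch the trap on and off. A variation of $\omega^2$ changes $\Phi$ by
\begin{equation}
\Phi^{-1}\delta\Phi=\int\delta\omega^2(t)
\begin{pmatrix}ab&b^2\\-a^2&-ab\end{pmatrix}dt .
\end{equation}
The functions $a^2$, $ab$, $b^2$ are linearly independent on every interval. We can thus choose three smooth variations, supported in the middle third of $[0,t_f]$, whose amplitudes are local coordinates on $SL(2,\mathbb R)$ near $\Phi$. Multiply (\ref{trap}) by a smooth cutoff with values in $[0,1]$ that vanishes near the two ends and equals one outside two short end intervals. As these intervals shrink, the map from the three amplitudes to $\Phi$ converges in $C^1$ to the map without cutoff. By the inverse function theorem, small amplitudes restore (\ref{mono}). They preserve $\omega^2\ge0$ and the sign changes of $a$. We fix this trap, for which $M(t_f)=e^{i\phi}D_c$.

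\medskip\noindent{\em The complete protocol.}
While $\omega$ is still zero, we ramp the initial lattice smoothly to zero with $\Lambda=a=1$. After $\omega$ has returned to zero, we ramp the final lattice up with $\Lambda=a=c$. By (\ref{W}), the ramps contribute even periodic unitaries $W_{\rm in}$ and $W_{\rm out}$. For short ramps both are within $\epsilon/3$ of $1$ in the $\beta$-norm. Between the ramps the lattice is off, except during $N$ passes.

In pass $i$ we apply Lemma 2 with $g=g_{i-1}$, $Y=1$ and $Z=T_i^\dagger$. The only changes are $Y=W_{\rm in}$ in the first pass and $Z=T_N^\dagger W_{\rm out}$ in the last. Using $T_iP_{g_{i-1}}=P_{g_i}T_i$, we find
\begin{equation}\label{product}
W_{\rm out}S_N\cdots S_1W_{\rm in}P_{g_0}=T_N\cdots T_1P_{g_0}=\mathcal T .
\end{equation}
Multiplication by $M(t_f)$ gives (\ref{goal}), for any choice of shapes.

We must still check that the factor $a^{-2}$ in (\ref{lab}) does not make the depth diverge at the foci. From now on constants may also depend on the trap and on $V_0,V_f$. Since $a\dot b-b\dot a=1$, the sum $|a|+|b|$ has a positive minimum. Hence $1/|a|\le C(1+|\tau|)$. By (\ref{areas}), the pulse $(n,l)$ has in the laboratory
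\begin{align}
\text{wave number}&\le Cr_{nl},\label{wn}\\
\text{depth}&\le Cr_{nl}^2\,e^{-\beta r_{nl}}\sup\varphi_{nl}.\label{depth}
\end{align}
Three choices of shapes now prove Theorems 1 and 2.

\medskip\noindent{\em First choice: a smooth potential.}
Let the $\varphi_{nl}$ be rescaled copies of one smooth bump supported inside the window. Each pulse is then smooth and vanishes near the foci. For $x$ in a bounded set, each of its derivatives in $(x,t)$ is bounded by a power of $r_{nl}$ times $|A_{nl}|$. By (\ref{areas}), the sum (\ref{lab}) converges uniformly, and all its derivatives converge locally uniformly, including at the foci. This proves the second part of Theorem 1.

\medskip\noindent{\em Second choice: one standing wave at a time.}
We give different harmonics disjoint sets of times. Let $d_1,d_2,\dots$ be the binary digits of the fractional part of $\tau/\delta$. For $q\ge1$ put
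\begin{equation}
\Sigma_q=\{\tau:\ d_{q+1}=1,\ d_{q+2}=\dots=d_{2q+1}=0\}.
\end{equation}
This set has relative measure $2^{-q-1}$. It is disjoint from $\Sigma_{q'}$ for $q<q'\le2q$. It is statistically independent of each $\Sigma_{q'}$ with $q'>2q$, and the relative measures of those sets sum to less than $1/2$. Hence the sets $\Sigma_q\setminus\bigcup_{q'>q}\Sigma_{q'}$ are disjoint, have period $2^{-q}\delta$, and have relative measure at least $2^{-q-2}$. Split the $q$th set, with the same period, into $2^q$ parts of equal measure.

For harmonic $n$ take the least $q\ge1$ with $2^q\ge n^2$, and assign to it the $n$th part. Each window $w_{nl}$ contains a full period, and $2^q\le2n^2$. The assigned times therefore occupy a subset of $w_{nl}$ of measure at least
\begin{equation}
2^{-3q-2}\delta\ge\frac{\delta}{32n^6}.
\end{equation}
Let $\varphi_{nl}$ be the normalized indicator function of this subset. Then at most one harmonic is on at any time. Also $\sup\varphi_{nl}\le32n^6/\delta$, so (\ref{depth}) shows that $V$ is bounded. At times when the lattice is off we may give $\Lambda$ any positive value. This completes the proof of Theorem 1.

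\medskip\noindent{\em Third choice: finitely many smooth pulses.}
Fix an integer $R$ and cut the $\tau$ axis into frames of length $\delta/(3R^2)$. In each frame reserve disjoint open intervals of relative length $1/(2n^2)$ for the harmonics $n\le R$. Complete frames cover at least a third of every window with $n\le R$. So we can take $\varphi_{nl}$ smooth and compactly supported in the reserved intervals, with $\sup\varphi_{nl}\le12n^4/\delta$. Use any shapes for $n>R$.

Construct the exact protocol (\ref{product}) and delete all pulses with $r_{nl}>R$. By Duhamel's formula, $U$ changes in operator norm by at most the total absolute area deleted. By (\ref{areas}) this is at most $NCe^{-\beta R}$. Finitely many smooth bumps with disjoint supports remain. By (\ref{depth}) their depth is bounded independently of $R$, and by (\ref{wn}) their wave numbers are at most $CR$. Between the bumps, where $V=0$, we interpolate $\Lambda$ smoothly within the same bound. Taking $R=\lfloor\kappa/C\rfloor$ proves Theorem 2.

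\medskip\noindent{\em Short periods are necessary.}
We now prove Theorem 3. Set $J=1$ and evaluate $M,W,a,b$ at $t_f$. Since $\inf\Lambda>0$, the displacements in (\ref{W}) are bounded. The Dyson series thus gives $\|W\|_\beta<\infty$ for every $\beta$, although $W$ need not be periodic. The hypothesis reads
\begin{equation}\label{hyp}
P'\equiv WP_{g_0}W^\dagger=M^\dagger D_cP_{g_f}D_c^\dagger M .
\end{equation}

We first show that $\dot a=0$. The operators $pP_g$ and $[p,W]$ are bounded, so the two forms of $P'$ show that $pP'$ and $(\dot ax+\dot bp)P'$ are bounded. If $\dot a\neq0$, then $xP'$ is bounded too. By Rellich's criterion $P'$ is then compact, which is impossible for a projector of infinite rank. Hence $\dot a=0$. Up to a phase, $M=D_aU_0$ with $U_0=e^{-i\tau p^2/2}$ and $\tau=b/a$.

Next we show that $|a|=c$. For real $f(x)$, the squared Hilbert--Schmidt norm $\|fP_{g_0}\|_2^2$ is the integral of $f^2$ against the density of the filled band. This density is bounded and periodic, with mean $1/2\pi$. By the second form in (\ref{hyp}), the same holds for $P'$ with mean $|a|/2\pi c$, because $U_0$ changes only the phases of plane waves. By the first form, with $\mu$ the measure of $W$,
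\begin{align}
\big|\,\|fP'\|_2-\|fP_{g_0}\|_2\big|&\le\|[f,W]P_{g_0}\|_2\nonumber\\
&\le C\|f'\|_{L^2}\int|s|\,d|\mu| .
\end{align}
Take $f=\ell^{-1/2}f_1(x/\ell)$ with a fixed smooth bump $f_1$, and let $\ell\to\infty$. The right side tends to zero, so the two means agree. Since $P_g$ is even, we obtain
\begin{equation}\label{conj}
P_{g_f}=U_0WP_{g_0}W^\dagger U_0^\dagger .
\end{equation}

For an operator $X$ with measure $\mu_X$, let $\sigma(X)$ be the supremum of those $\beta$ for which
\begin{equation}
\int e^{\alpha|n|+\beta|s|}d|\mu_X|<\infty\quad\text{for all }\alpha .
\end{equation}
Conjugation by $W$ preserves $\sigma$, because all exponential moments of $W$ and $W^\dagger$ are finite. Conjugation by $U_0$ shifts $s$ by a multiple of $n$ and also preserves $\sigma$. Thus (\ref{conj}) implies $\sigma(P_{g_f})=\sigma(P_{g_0})$.

To evaluate $\sigma(P_g)$ we use the following known facts \cite{kohn,eastham}. Let $\Delta(\mathcal E,g)$ be half the trace of the transfer matrix over one period at energy $\mathcal E$. The eigenvalues of $h_g(k)$, with algebraic multiplicity, are the roots of $\Delta=\cos2\pi k$. In the first gap $\Delta$ has one critical point $\mathcal E_*$, a nondegenerate minimum. Define $\eta(g)>0$ by
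\begin{equation}\label{eta}
\cosh2\pi\eta=-\Delta(\mathcal E_*,g).
\end{equation}
The lowest band $\mathcal E(k)$ is analytic for $|\mathrm{Im}\,k|<\eta$ and has square-root branch points at $k=\frac12\pm i\eta$.

In this strip $(\partial_{\mathcal E}\Delta)\,\mathcal E'(k)=-2\pi\sin2\pi k$, so the eigenvalue is simple for nonreal $k$ as well. Its projector $P_g(k)$ is therefore analytic. The estimate (\ref{rec}) applies to its rows and columns, uniformly on compact sets, and a contour shift gives $\sigma(P_g)\ge\eta$. If $\sigma(P_g)>\eta$, the entries of $P_g(k)$ would be analytic in a wider strip. Then
\begin{equation}
\mathcal E(k)=\frac{k^2}2+\frac g2\,\frac{P_{1,0}(k)+P_{-1,0}(k)}{P_{0,0}(k)}
\end{equation}
would be meromorphic at a branch point. (The denominator is not identically zero, since its integral over the real axis is $1$.) Hence $\sigma(P_g)=\eta(g)$.

Finally, $\eta(g)$ is strictly monotone. At the energy $\mathcal E_*$ there are two real Floquet solutions, $\psi(x)$ and $\psi(-x)$. By oscillation theory each has exactly one zero per period, at $x_0$ and $-x_0$ respectively. Their product $\chi(x)$ is periodic. First-order variation of the transfer matrix gives, with a common factor $\lambda\ne0$,
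\begin{equation}
\partial_{\mathcal E}\Delta=\lambda\!\int_0^{2\pi}\!\!\chi\,dx,\quad
\partial_g\Delta=-\lambda\!\int_0^{2\pi}\!\!\chi\cos x\,dx .
\end{equation}
The first integral vanishes at $\mathcal E_*$. So $\chi$ changes sign, and it must do so exactly at the two distinct points $\pm x_0$ modulo $2\pi$. The function $\chi(x)(\cos x-\cos x_0)$ then has a fixed sign. Its integral is nonzero and equals the second integral. Thus $d\Delta(\mathcal E_*(g),g)/dg=\partial_g\Delta\ne0$ for every $g>0$, and $\eta$ is injective by (\ref{eta}). We conclude that $g_f=g_0$, which proves Theorem 3. For $g_f=g_0$ the protocol of \cite{yuce} maps band onto band with $\inf\Lambda>0$, so the condition is also sufficient.

\medskip\noindent{\em Extensions and limits.}
For separable lattices in two or three dimensions, the protocol can be applied along each axis, with independent final depths and spacings. Because (\ref{goal}) is an operator identity, it transfers every many-body state of noninteracting atoms in the $J$ bands, including band insulators and mixed states. The Bose--Fermi mapping \cite{girardeau} carries the one-dimensional result over to a Tonks--Girardeau gas whose fermionic orbitals lie in these bands. For $N_a$ atoms the error (\ref{err}) grows at most by a factor $N_a$. A many-body error $\varepsilon$ is thus reached with wave numbers of order $\ln(N_a/\varepsilon)$, at fixed duration, trap and depth bound.

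We have not treated finite interaction strength or an anharmonic trap. Our result covers any finite number of bands, whereas the scale-invariant protocol covers all of them. We have not evaluated the constants, which depend on $J$, on the depths, on $c$ and on $t_f$. The switching rate in Theorem 2 grows with $\kappa$, and in an experiment the optical wavelength limits $\kappa$.

In conclusion, an accordion lattice in a confining trap can carry entire Bloch bands exactly, in any prescribed time, to any final spacing and depth. With a lower bound on the lattice period, exact transfer of the lowest band is possible if and only if $V_f=V_0/c^2$. For all other depths, smooth controls make the error exponentially small in the largest available wave number.

\end{document}
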